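\documentclass[12pt,a4paper]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=3cm,a4paper]{geometry}
\numberwithin{equation}{section}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{QUES}[THM]{Question}
\newtheorem*{LOWER}{Theorem \ref{thm:lower}}
\newtheorem*{UPPER}{Theorem \ref{thm:upper}}
\theoremstyle{definition}
\newtheorem*{DEF}{Definition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\indi}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Ramsey Numbers of Degenerate Graphs\\ against Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A question of Erd\H{o}s, Faudree, Rousseau, and Schelp suggests that the Ramsey number $r(H,K_n)$ should be $O(n^2)$ for every $2$-degenerate graph $H$. We study how far the exponent of $n$ in $r(H,K_n)$ can exceed the degeneracy of $H$, and prove two results. First, for all $d\ge 2$ and $\varepsilon>0$, there are $d$-degenerate bipartite graphs $H$ of arbitrarily large girth such that
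\[
r(H,K_n)\ge n^{d+1-\varepsilon}
\]
for all large $n$. In particular, a $2$-degenerate bipartite graph can have almost the same exponent as $K_4$. These graphs consist of three layers, and each vertex has at most $d$ neighbors in the preceding layer. Second, every graph of this form satisfies $r(H,K_n)=O(n^{d+1})$. Hence $d+1$ is the optimal exponent for this class.
\end{abstract}

\section{Introduction}

This paper concerns Ramsey numbers of a fixed sparse graph against a large clique. For graphs $H$ and $F$, let $r(H,F)$ be the least $N$ such that, for every graph $G$ on $N$ vertices, either $G$ contains $H$ or the complement of $G$ contains $F$. Thus $r(H,K_n)>N$ means that some $H$-free graph on $N$ vertices has no independent set of size $n$.

Erd\H{o}s, Faudree, Rousseau, and Schelp \cite{EFRS} called $H$ \emph{Ramsey size-linear} if $r(H,F)=O(|E(F)|)$ for all graphs $F$ without isolated vertices. They asked whether $H$ has this property whenever each of its subgraphs on $k\ge2$ vertices has at most $2k-3$ edges. A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$. All $2$-degenerate graphs meet the condition in the question, so a positive answer would give the case $d=2$ of the bound
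\begin{equation}\label{eq:guess}
r(H,K_n)=O(n^d)\qquad\text{for $d$-degenerate graphs $H$.}
\end{equation}

Several results agree with \eqref{eq:guess}. The general probabilistic lower bound \cite{Kriv,Spencer} is $n^{m_2(H)-o(1)}$, where $m_2(H)$ is the maximum of $\frac{|E(H')|-1}{|V(H')|-2}$ over the subgraphs $H'$ with at least three vertices. For $d\ge2$, this exponent is at most $d$ when $H$ is $d$-degenerate. Brada\v{c}, Gishboliner, and Sudakov \cite{BGS} showed that \eqref{eq:guess} holds for graphs of treewidth $d$, and families of Ramsey size-linear graphs were found in \cite{BSS,BGS,EFRS}. By a theorem of F\"uredi \cite{Furedi} (see also \cite{AKS}), the bound also holds for bipartite graphs in which all degrees on one side are at most $d$. For general $d$-degenerate bipartite graphs, a theorem of Alon, Krivelevich, and Sudakov \cite{AKS} gives $r(H,K_n)=O(n^{4d})$.

On the other hand, the corresponding conjecture of Erd\H{o}s on Tur\'an numbers was recently disproved by OpenAI \cite{OAI}. They found a $2$-degenerate bipartite graph $H$, built from layers of pairs, and $H$-free graphs with $N$ vertices and $N^{3/2+c}$ edges for a small $c>0$. Having many edges is much weaker than having no large independent set, so such a statement does not by itself bound $r(H,K_n)$.

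\medskip

Our aim is to measure how badly \eqref{eq:guess} can fail. We say that $H$ is \emph{$d$-layered of depth $j$} if it has a vertex partition $V_0\cup\cdots\cup V_j$ such that every edge joins two consecutive parts and, for $i\ge1$, every vertex of $V_i$ has at most $d$ neighbors in $V_{i-1}$. These neighbors are its \emph{parents}. Such a graph is bipartite and $d$-degenerate. In depth one, F\"uredi's theorem gives the exponent $d$. We show that one more layer can raise the exponent by almost one.

\begin{THM}\label{thm:lower}
For all integers $d\ge2$ and $g\ge3$ and every $\varepsilon>0$, there is a $d$-layered graph $H$ of depth two and girth at least $g$ such that $r(H,K_n)\ge n^{d+1-\varepsilon}$ for all sufficiently large $n$.
\end{THM}

For $d=2$ we obtain graphs $H$ that meet the condition of Erd\H{o}s, Faudree, Rousseau, and Schelp, and yet satisfy $r(H,F)\ge |E(F)|^{3/2-\varepsilon}$ for all large cliques $F$. By comparison, $r(K_4,K_n)=n^{3-o(1)}$, where the lower bound is due to Mattheus and Verstraete \cite{MaVe}. We are not aware of an earlier lower bound $n^{d+c}$ for $d$-degenerate graphs with $c>0$ independent of $d$.

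As in \cite{OAI}, the forbidden graph is layered and the host graph is a random sample from a high-dimensional product. Our factor graph is a cover of a complete graph. The covering property is responsible for the additional unit in the exponent, and the main work is to prove that the powers of this cover are dense on every large set of vertices.

\medskip

The second theorem shows that Theorem \ref{thm:lower} is best possible.

\begin{THM}\label{thm:upper}
If $d\ge2$ and $H$ is a $d$-layered graph of depth two, then $r(H,K_n)=O(n^{d+1})$.
\end{THM}

The two theorems determine the optimal exponent in depth two. They do not determine it for all $d$-degenerate bipartite graphs, where it lies between $d+1$ and $4d$.

\medskip

We prove Theorem \ref{thm:lower} in Section \ref{sec:lower} and Theorem \ref{thm:upper} in Section \ref{sec:upper}. Section \ref{sec:conclude} contains a comment on the construction and some open problems.

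\section{Powers of a Cover}\label{sec:lower}

We begin with an informal description. A random graph on $N$ vertices with density $p$ has independence number about $1/p$, and $d$ of its vertices have about $Np^d$ common neighbors. This is the source of the exponent $d$. Suppose instead that the vertices are split into classes of size $1/p$ and that every vertex has exactly one neighbor in each class. A set in which all pairs have a common neighbor then meets each class at most once. Thus the layer $V_2$ confines the layer $V_1$ to a $p$-fraction of the vertices, and a vertex of $V_1$ should have only $Np^{d+1}$ possible images. A fixed graph $H$ can detect this restriction only when the number of classes is bounded. We therefore impose it in a graph of bounded size and pass to a large power.

\medskip

Fix $d\ge2$, and fix $\eta>0$ such that $1/\eta$ is an integer and $1/\eta\ge 10d^2$. Choose a prime $q$ with $q^{\eta}\ge 2^{d+3}$, and put
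\[
\kappa=q^{-(d+2)/\eta^2},\qquad \theta=2/\kappa .
\]
Then choose an integer $k$ so large that $K=q^{k/2}$ satisfies $K^{\eta}\ge\theta q$. Let $\omega$ be a non-degenerate alternating bilinear form on $\F_q^{2k}$.

\begin{DEF}
Let $\Gamma$ be the graph on $\Omega=[\theta]\times\F_q^{2k}\times\F_q$ in which $(i,u,a)\sim(j,v,b)$ if and only if
\[
a-b=\begin{cases}\omega(u,v)&\text{if } i\ne j,\\ 0&\text{if } i=j.\end{cases}
\]
A \emph{fiber} is a set $\{(i,u)\}\times\F_q$. The \emph{label} of $(i,u,a)$ is $(i,a)$.
\end{DEF}

This is a modification of the classical symplectic cover of a complete graph (see \cite{GoHe}). The relation $\sim$ is symmetric, and every vertex has exactly one neighbor in each fiber. Any two vertices with the same label are adjacent. In particular, $\Gamma$ has a loop at every vertex. Its order is
\[
M=|\Omega|=\theta qK^4\le K^5 .
\]
The graph $\Gamma^m$ has vertex set $\Omega^m$, and two points are adjacent in it if they are adjacent in every coordinate.

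Expectations, inner products, and norms of functions on powers of $\Omega$ are taken with respect to the uniform probability measure $\mu$. For a function $f$ on $\Omega$, let $Bf(x)$ be the average of $f$ over the $M/q$ neighbors of $x$. We write $B=\Pi+\Lambda$, where $\Pi$ is the orthogonal projection onto the constant functions.

\begin{LEM}\label{lem:operator}
The following hold.
\begin{enumerate}[{\em (i)}]
\item The operator $\Lambda+K^{-2}\Id$ is positive semidefinite, and $\|\Lambda\|_{2\to2}\le\kappa$.
\item For all $\ell\ge0$ and $f:\Omega^\ell\to[0,D]$, we have $\langle f,B^{\otimes\ell}f\rangle\le 2^\ell D^{2\eta}(\E f)^{2-2\eta}$.
\end{enumerate}
\end{LEM}

\begin{proof}
For an additive character $\chi$ of $\F_q$, the functions of the form $\chi(a)h(i,u)$ make up a $B$-invariant subspace. These subspaces decompose $L^2(\Omega)$ orthogonally. For the trivial character, $B$ agrees with $\Pi$ on the subspace. For any other character, $\Pi$ vanishes on it and $B$ acts on $h$ by the matrix
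\[
\frac{1}{\theta K^4}\,I_\theta\otimes J_{K^4}+\frac{1}{\theta K^4}\,(J_\theta-I_\theta)\otimes W .
\]
Here $I$ and $J$ are identity and all-one matrices, and $W(u,v)=\chi(-\omega(u,v))$. The matrix $W$ is Hermitian, and $W^2=K^4I$ because $\omega$ is non-degenerate. So the second summand has norm at most $K^{-2}$, while the first has eigenvalues $0$ and $1/\theta$. Since $1/\theta+K^{-2}\le\kappa$, this proves (i).

For (ii), let $r=1/(1-\eta)$ and $r'=1/\eta$. The kernel of $\Lambda$ is $q\indi(x\sim y)-1$, so $\|\Lambda\|_{1\to\infty}\le q$. The Riesz--Thorin interpolation theorem gives
\[
\|\Lambda\|_{r\to r'}\le\|\Lambda\|_{1\to\infty}^{1-2\eta}\,\|\Lambda\|_{2\to2}^{2\eta}\le q\kappa^{2\eta}\le1,
\]
and hence $\|B\|_{r\to r'}\le2$. When $r\le r'$, the $L^r\to L^{r'}$ norm of a tensor product of operators is at most the product of their norms. This is a standard consequence of Minkowski's inequality \cite{Beckner}. By H\"older's inequality, it follows that $\langle f,B^{\otimes\ell}f\rangle\le2^\ell\|f\|_r^2$. Finally, $\|f\|_r\le D^{\eta}(\E f)^{1-\eta}$.
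\end{proof}

The edge density of $\Gamma^m$ is $q^{-m}$. The next lemma, which is the key step, says that no large set is much sparser. Its proof combines a decomposition in the spirit of the blockwise-dense sources of G\"o\"os, Lovett, Meka, Watson, and Zuckerman \cite{GLMWZ} with tensor powers of a positive semidefinite kernel, as used by Lov\'asz \cite{Lovasz}.

\begin{LEM}\label{lem:dense}
Let $m\ge1$, let $S\subseteq\Omega^m$ be non-empty, and put $Z=2^m\mu(S)^{-\eta}$. Then at least $q^{-m}Z^{-22}|S|^2$ ordered pairs $(x,y)\in S^2$ are adjacent in $\Gamma^m$.
\end{LEM}

\begin{proof}
For a function $h$ and a set $Q$ of coordinates, let $h_Q$ be obtained from $h$ by averaging over the coordinates outside $Q$. Put $D=1/\mu(S)$ and $f=D\indi_S$, so that $\E f=1$.

We first remove the coordinates on which $S$ is concentrated. For each $x\in S$, choose an inclusion-maximal set $J(x)\subseteq[m]$ with
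\[
f_{J(x)}(x)\ge K^{|J(x)|}.
\]
This is possible since the empty set satisfies the inequality. As $f\le D$, we have $K^{|J(x)|}\le D$ and thus $(\theta q)^{|J(x)|}\le D^\eta$. Classify the points $x\in S$ according to $J(x)$ and the labels of the coordinates of $x$ in $J(x)$. There are at most $2^mD^\eta=Z$ classes. Let $S'$ be a largest class, let $J$ be its set of coordinates, and let $R=[m]\setminus J$. Define
\[
h=(D\indi_{S'})_R:\Omega^R\to[0,D].
\]
Then $Z^{-1}\le\E h\le1$. We claim that
\begin{equation}\label{eq:spread}
h_Q\le K^{|Q|}\qquad\text{for all } Q\subseteq R.
\end{equation}
This is clear for $Q=\emptyset$. Otherwise, $h_Q(x_Q)$ is the average of $(D\indi_{S'})_{J\cup Q}(x_J,x_Q)$ over $x_J\in\Omega^J$. A term of this average is non-zero only if $(x_J,x_Q)$ extends to a point of $S'$. In that case $f_J(x_J)\ge K^{|J|}$, and the term is less than $K^{|J|+|Q|}$ by the maximality of $J$. By Markov's inequality, the points $x_J$ with $f_J(x_J)\ge K^{|J|}$ have measure at most $K^{-|J|}$. This proves \eqref{eq:spread}.

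For $Q\subseteq R$, let
\[
b_Q=\big\langle h,(\Id^{\otimes Q}\otimes B^{\otimes(R\setminus Q)})h\big\rangle .
\]
Any two points of $S'$ are adjacent in all coordinates of $J$, since their labels agree there. Thus $S'$ contains exactly $q^{-|R|}b_\emptyset|S|^2$ ordered adjacent pairs, and it is enough to show that $b_\emptyset\ge Z^{-22}$.

By Lemma \ref{lem:operator}\,(i), the operator $B+K^{-2}\Id$ is the sum of $\Pi$ and a positive semidefinite operator. Hence $(B+K^{-2}\Id)^{\otimes R}-\Pi^{\otimes R}$ is positive semidefinite, and
\begin{equation}\label{eq:psd}
\sum_{Q\subseteq R}K^{-2|Q|}b_Q\ge(\E h)^2\ge Z^{-2}.
\end{equation}
We bound the terms of this sum in two ways. Applying Lemma \ref{lem:operator}\,(ii) with the coordinates in $Q$ fixed, and then using \eqref{eq:spread}, we obtain
\begin{equation}\label{eq:large}
K^{-2|Q|}b_Q\le K^{-2|Q|}\,2^mD^{2\eta}\,\E\big[h_Q^{2-2\eta}\big]\le Z^2K^{-|Q|}.
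\end{equation}
Since $\Gamma$ has a loop at every vertex, each non-negative function $\psi$ on $\Omega$ satisfies $\psi\le M\cdot B\psi$ pointwise. Therefore
\begin{equation}\label{eq:small}
K^{-2|Q|}b_Q\le K^{-2|Q|}M^{|Q|}b_\emptyset\le K^{3|Q|}b_\emptyset .
\end{equation}
Use \eqref{eq:large} when $K^{|Q|}\ge Z^6$ and \eqref{eq:small} otherwise. The sum in \eqref{eq:psd} has at most $2^m\le Z$ terms, so
\[
Z^{-2}\le Z^{-3}+Z^{19}b_\emptyset .
\]
As $Z\ge2$, this gives $b_\emptyset\ge Z^{-22}$.
\end{proof}

We can now define the host graph. Put
\[
\beta=d+1-4d^2\eta,\qquad N=\lfloor q^{\beta m}\rfloor .
\]
Choose $z_1,\ldots,z_N\in\Omega^m$ independently and uniformly at random. Let $G$ be the simple graph on $[N]$ in which distinct $i$ and $j$ are adjacent if $z_i$ and $z_j$ are adjacent in $\Gamma^m$. We bound its independence number by the method of Kleitman and Winston \cite{KlWi}. Similar uses of counting and sampling in Ramsey theory appear in \cite{AlRo,MaVe,MuVe}.

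\begin{LEM}\label{lem:independent}
If $m$ is sufficiently large, then with probability at least $3/4$, every independent set of $G$ has fewer than $q^{(1+45d\eta)m}$ vertices.
\end{LEM}

\begin{proof}
Let $\rho=q^{-(1+44d\eta)m}$. If $\mu(S)\ge1/N$, then the parameter in Lemma \ref{lem:dense} satisfies $Z\le q^{(d+2)\eta m}\le q^{2d\eta m}$. So we may fix a point $z(S)\in S$ that has at least $\rho|S|$ neighbors in $S$, counting itself.

For $X\subseteq\Omega^m$, define a set $C(X)$ as follows. Start with $S=\Omega^m$, and repeat the following step while $\mu(S)\ge1/N$. If $z(S)\in X$, then \emph{select} $z(S)$ and delete all its neighbors from $S$. Otherwise delete only $z(S)$. Let $C(X)$ be the final set $S$, so that $\mu(C(X))<1/N$. At most $\ell=\lceil\rho^{-1}\ln N\rceil$ points are selected. If $X'$ is the set of selected points, then the procedure runs identically for $X$ and $X'$, and $C(X')=C(X)$.

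Let $I$ be an independent set of $G$, and take $X=\{z_i:i\in I\}$. These points are distinct and pairwise non-adjacent, so those not selected are never deleted. Hence there is $I'\subseteq I$ with $|I'|\le\ell$ such that
\[
z_i\in C(\{z_j:j\in I'\})\qquad\text{for all } i\in I\setminus I'.
\]
For a fixed set $I'\subseteq[N]$, the probability that at least $L$ indices $i\notin I'$ satisfy $z_i\in C(\{z_j:j\in I'\})$ is at most $\binom NLN^{-L}\le2^{1-L}$. There are at most $(N+1)^\ell$ choices of $I'$. Taking $L=\lceil\ell\log_2(N+1)\rceil+3$, we see that with probability at least $3/4$, all independent sets have size at most $\ell+L=O(\rho^{-1}m^2)$.
\end{proof}

The forbidden graph is supplied by a routine random construction.

\begin{LEM}\label{lem:pattern}
Let $g\ge3$ and $0<\tau<1$. For every sufficiently large $t$, there is a $d$-layered graph $H$ on $V_0\cup V_1\cup V_2$ of girth at least $g$, with $|V_0|=t$ and $T=|V_1|\ge t/\tau$, that has the following properties.
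\begin{enumerate}[{\em (i)}]
\item Each $u\in V_1$ has an ordered $d$-tuple $p(u)$ of parents. For all $A_1,\ldots,A_d\subseteq V_0$, the number of $u\in V_1$ with $p(u)\in A_1\times\cdots\times A_d$ differs from $T\prod_j(|A_j|/t)$ by at most $\tau T$.
\item If $X,Y\subseteq V_1$ are disjoint and $|X|,|Y|\ge\tau T$, then some vertex of $V_2$ has a neighbor in each of $X$ and $Y$.
\end{enumerate}
\end{LEM}

\begin{proof}
Let $A=\lceil8d/\tau^2\rceil$, and take disjoint sets $V_0$, $V_1'$, and $V_2$ of sizes $t$, $At$, and $A^2t$. Each vertex of $V_1'$ picks $d$ parents in $V_0$, and each vertex of $V_2$ picks two parents in $V_1'$. All picks are uniform and independent.

By Hoeffding's inequality, the number of $u\in V_1'$ with $p(u)$ in a given product set deviates from its mean by more than $\tau At/2$ with probability at most $2e^{-\tau^2At/2}\le2e^{-4dt}$. There are at most $2^{dt}$ product sets. For two given subsets of $V_1'$ of size at least $\tau At/2$, the probability that no vertex of $V_2$ has a parent in each is at most $e^{-\tau^2A^2t/4}\le e^{-4At}$. There are at most $4^{At}$ such pairs of subsets. Finally, the expected number of cycles of length $\ell$ is at most $(3A^2t)^\ell(d/t)^\ell$, where a double edge counts as a cycle of length two.

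So for large $t$ there is an outcome in which none of these bad events occurs and there are at most $\sqrt t$ cycles of length less than $g$. Every cycle meets $V_1'$. Deleting one vertex of $V_1'$ from each short cycle leaves a set $V_1$ with $T\ge At-\sqrt t\ge At/2\ge t/\tau$. The error in (i) is now at most $\tau At/2+2\sqrt t\le\tau T$, and (ii) holds since $\tau T\ge\tau At/2$.
\end{proof}

Fix such a graph $H$ with $\tau=M^{-d}q^{-d-1}$ and $t\ge M$. It does not depend on $m$. Since $M\ge1/\eta$, we have
\[
M\tau\le\eta\qquad\text{and}\qquad M\le t\le\eta T .
\]
We first analyze a single coordinate. For $x\in\Omega^{V_0}$, let $w(x)$ be the probability that a uniform random $y\in\Omega^{V_1}$ satisfies the following two conditions.
\begin{enumerate}[(a)]
\item If $v$ is a parent of $u\in V_1$, then $x_v\sim y_u$.
\item If $u,u'\in V_1$ have a common neighbor in $V_2$, then $y_u$ and $y_{u'}$ have a common neighbor in $\Gamma$.
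\end{enumerate}
The mean of $w$ is inflated by rare choices of $x$, such as the constant ones. We therefore estimate a fractional moment.

\begin{LEM}\label{lem:moment}
Let $\alpha=d+1-3d^2\eta$ and $\sigma=t/(\eta T)\le1$. For a uniform random $x\in\Omega^{V_0}$,
\[
\E\big[w(x)^\sigma\big]\le2q^{-\alpha t/\eta}.
\]
\end{LEM}

\begin{proof}
Call $a\in\Omega$ \emph{heavy} if $x_v=a$ for more than $t/(\kappa M)$ vertices $v$. The heavy points have measure at most $\kappa$. Let $U$ be the set of $v\in V_0$ for which $x_v$ is not heavy. A union bound over the set of heavy points and the set $V_0\setminus U$ gives
\[
\pr\big[|U|<(1-\eta)t\big]\le2^M2^t\kappa^{\eta t}\le4^tq^{-(d+2)t/\eta}\le q^{-\alpha t/\eta}.
\]
As $w\le1$, it remains to prove that $w(x)\le q^{-\alpha T}$ whenever $|U|\ge(1-\eta)t$. Fix such an $x$.

A \emph{transversal} is a set $P\subseteq\Omega$ with exactly one point in each fiber. There are at most $q^M\le q^{\eta T}$ transversals. Let $\varphi_P$ equal $1$ on $P$ and $1/q$ elsewhere, so that $\E\varphi_P\le2/q$. Suppose that $y$ satisfies (b). By Lemma \ref{lem:pattern}\,(ii), two distinct points that each occur at least $\tau T$ times in $y$ have a common neighbor, and so they lie in different fibers. Hence some transversal $P$ contains $y_u$ for all but at most $M\tau T\le\eta T$ vertices $u$. For this transversal, $\prod_u\varphi_P(y_u)\ge q^{-\eta T}$. It follows that
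\begin{equation}\label{eq:transversal}
w(x)\le q^{2\eta T}\max_P\prod_{u\in V_1}F_P(x_{p(u)}),
\end{equation}
where
\[
F_P(a_1,\ldots,a_d)=\E_{b\in\Omega}\Big[\varphi_P(b)\prod_{j=1}^d\indi(a_j\sim b)\Big]\in[0,1].
\]

Let $h$ be the density with respect to $\mu$ of $x_v$, for a uniform random $v\in U$. Then $\E h=1$ and $h\le2/\kappa$. By Lemma \ref{lem:operator}\,(i),
\[
\|Bh-1\|_2^2=\|\Lambda h\|_2^2\le\kappa^2\|h\|_2^2\le2\kappa,
\]
so $Bh\le2$ outside a set of measure at most $2\kappa\le q^{-d-1}$. Moreover, $Bh(b)/q$ is the proportion of $v\in U$ with $x_v\sim b$, and in particular it is at most $1$. Thus the average of $F_P(x_{v_1},\ldots,x_{v_d})$ over $(v_1,\ldots,v_d)\in U^d$ equals
\[
\E\big[\varphi_P\cdot(Bh/q)^d\big]\le(2^{d+1}+1)q^{-d-1}.
\]

Let $L=\{u\in V_1:p(u)\in U^d\}$. By Lemma \ref{lem:pattern}\,(i),
\[
|L|\ge\big((1-\eta)^d-\tau\big)T\ge\big(1-(d+1)\eta\big)T\ge T/2 .
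\]
The set $U^d$ is a disjoint union of at most $M^d$ products of level sets of $x$. Applying Lemma \ref{lem:pattern}\,(i) to each of them, we get
\[
\frac1{|L|}\sum_{u\in L}F_P(x_{p(u)})\le2\Big((2^{d+1}+1)q^{-d-1}+M^d\tau\Big)\le2^{d+3}q^{-d-1}\le q^{-(d+1-\eta)}.
\]
By the inequality of arithmetic and geometric means, the product in \eqref{eq:transversal} is at most $q^{-(d+1-\eta)|L|}$. Since
\[
(d+1-\eta)\big(1-(d+1)\eta\big)-2\eta\ge d+1-\big((d+1)^2+3\big)\eta\ge\alpha,
\]
we conclude that $w(x)\le q^{-\alpha T}$.
\end{proof}

These lemmas combine to give the lower bound.

\begin{LOWER}[Restated]
For all integers $d\ge2$ and $g\ge3$ and every $\varepsilon>0$, there is a $d$-layered graph $H$ of depth two and girth at least $g$ such that $r(H,K_n)\ge n^{d+1-\varepsilon}$ for all sufficiently large $n$.
\end{LOWER}

\begin{proof}
Choose $\eta$ so small that $\beta/(1+45d\eta)>d+1-\varepsilon$, and let $H$ and $G$ be as above. Fix an injection $V_0\to[N]$, and condition on the points $z_i$ indexed by its image. Their coordinates give $x^{(1)},\ldots,x^{(m)}\in\Omega^{V_0}$. In any embedding of $H$ that extends this injection, the points assigned to $V_1$ satisfy (a) and (b) in every coordinate. There are at most $N^T$ injections of $V_1$ into the unused indices. So the conditional probability that an extension exists is at most
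\[
\min\Big\{1,\;N^T\prod_{j=1}^mw(x^{(j)})\Big\}\le N^{\sigma T}\prod_{j=1}^mw(x^{(j)})^\sigma .
\]
The vectors $x^{(j)}$ are independent and uniform. Taking expectations, applying Lemma \ref{lem:moment}, and summing over the injections of $V_0$, we obtain
\[
\pr[G\text{ contains }H]\le N^{t+t/\eta}\big(2q^{-\alpha t/\eta}\big)^m\le\big(2q^{(\beta(1+\eta)-\alpha)t/\eta}\big)^m .
\]
Here $\beta(1+\eta)-\alpha\le(d+1-d^2)\eta\le-\eta$, so this probability is at most $(2q^{-t})^m\le1/2$.

Together with Lemma \ref{lem:independent}, this shows that for every large $m$ there is an $H$-free graph on $\lfloor q^{\beta m}\rfloor$ vertices with independence number less than $q^{(1+45d\eta)m}$. Given a large $n$, take the largest $m$ with $q^{(1+45d\eta)m}\le n$. Then
\[
r(H,K_n)\ge q^{\beta m}\ge q^{-\beta}n^{\beta/(1+45d\eta)}\ge n^{d+1-\varepsilon}.\qedhere
\]
\end{proof}

\section{Layered Graphs of Depth Two}\label{sec:upper}

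We turn to the matching upper bound.

\begin{UPPER}[Restated]
If $d\ge2$ and $H$ is a $d$-layered graph of depth two, then $r(H,K_n)=O(n^{d+1})$.
\end{UPPER}

The proof is a form of dependent random choice \cite{AKS,FoSu}, and is close in spirit to the random embeddings of Grzesik, Janzer, and Nagy \cite{GJN}. We take a random edge $yz$ of the host graph, and place $V_0$ in the neighborhood of $y$ and $V_1$ in the neighborhood of $z$. The image of a vertex of $V_1$ is a conditionally independent copy of $y$, given $z$ and the images of its parents.

\begin{LEM}\label{lem:embed}
Let $d\ge2$, and let $H$ be a $d$-layered graph of depth two. There is a constant $C\ge1$ such that $H$ is contained in every graph $G$ with $N$ vertices and minimum degree $\delta$ satisfying $\delta^{d+1}\ge CN^d$.
\end{LEM}

\begin{proof}
By enlarging $H$, we may assume that every vertex of $V_1\cup V_2$ has exactly $d$ parents. Put
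\[
s=|V(H)|,\qquad\xi=\frac1{8s},\qquad C=8s^2\xi^{-d}.
\]
Note that $\delta\ge C$, because $N\ge\delta$.

Choose a vertex $y$ of $G$ with probability proportional to its degree. Let $z$ and $x_v$, for $v\in V_0$, be independent uniform neighbors of $y$. Write $x=(x_v)_{v\in V_0}$, and for $u\in V_1$ let $x(u)$ be the subtuple indexed by the parents of $u$. The functions
\[
P(a)=\pr[x(u)=a],\quad Q(b\,|\,a)=\pr[y=b\,|\,x(u)=a],\quad R(c\,|\,a)=\pr[z=c\,|\,x(u)=a]
\]
do not depend on $u$. Given $x$ and $z$, choose vertices $y_u$ for $u\in V_1$ independently, each from the conditional distribution of $y$ given $x(u)$ and $z$. Explicitly,
\[
\pr[y_u=b\,|\,x,z]=\frac{Q(b\,|\,x(u))\,\indi(bz\in E(G))}{\deg(b)\,R(z\,|\,x(u))}.
\]
In particular, $y_u$ is adjacent to $z$ and to all vertices of $x(u)$.

Let $\mathcal E$ be the event that $P(x(u))\ge\xi N^{-d}$ and $R(z\,|\,x(u))\ge\xi/N$ for all $u\in V_1$. Each of these inequalities fails with probability at most $\xi$, so $\mathcal E$ fails with probability at most $2s\xi=1/4$. The event $\mathcal E$ is determined by $x$ and $z$, and when it holds,
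\begin{equation}\label{eq:copy}
\pr[y_u=b\,|\,x,z]\le\frac N{\xi\delta}\,Q(b\,|\,x(u)).
\end{equation}

We first rule out coincidences among the images of $V_0\cup V_1$. For all $a$ and $b$,
\[
P(a)Q(b\,|\,a)\le\frac{\deg(b)}{2|E(G)|}\cdot\deg(b)^{-d}\le\frac1{N\delta^d}.
\]
So on $\mathcal E$, the right-hand side of \eqref{eq:copy} is at most $N^d/(\xi^2\delta^{d+1})\le1/(\xi^2C)$. Also, $\pr[x_v=x_{v'}]\le1/\delta\le1/C$ for $v\ne v'$. Hence the probability that $\mathcal E$ holds and two vertices of $V_0\cup V_1$ have the same image is at most $s^2/(\xi^2C)\le1/8$.

Next, call a $d$-tuple of vertices of $G$ \emph{poor} if it has fewer than $s$ common neighbors. Let $u_1,\ldots,u_d$ be the parents of a vertex of $V_2$. The vertex $z$ is a common neighbor of $y_{u_1},\ldots,y_{u_d}$, and $\pr[z=c\,|\,x]\le1/\delta$ for every $c$. We sum over the poor tuples and their common neighbors $c$. By \eqref{eq:copy},
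\begin{align*}
\pr\big[\mathcal E\text{ holds and }(y_{u_1},\ldots,y_{u_d})\text{ is poor}\,\big|\,x\big]
&\le\sum_{(b_1,\ldots,b_d)\text{ poor}}\frac s\delta\prod_{j=1}^d\frac N{\xi\delta}\,Q(b_j\,|\,x(u_j))\\
&\le\frac{sN^d}{\xi^d\delta^{d+1}}\le\frac1{8s}.
\end{align*}

Therefore, with probability at least $1-\frac14-\frac18-\frac18$, the images of $V_0\cup V_1$ are distinct and no vertex of $V_2$ has its parents mapped to a poor tuple. Each vertex of $V_2$ then has at least $s$ possible images, and we complete the embedding greedily.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $C$ be as in Lemma \ref{lem:embed}. Let $G$ be a graph on $N\ge C(2n)^{d+1}$ vertices with no independent set of size $n$. Its chromatic number is at least $N/n$, so it has a subgraph of minimum degree $\delta\ge N/n-1\ge N/(2n)$. This subgraph has at most $N$ vertices, and $\delta^{d+1}\ge CN^d$. By Lemma \ref{lem:embed}, it contains $H$.
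\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

We close with a comment on the graph $\Gamma$ and two questions that our results leave open.

\medskip

\noindent{\bf The two scales in the cover}.
The parameters $\theta$ and $K$ play different roles. The label classes are cliques of measure $1/(\theta q)$. They must be small, since otherwise $H$ could be embedded cheaply by using one label class in each coordinate. They must also be large compared with $K^{-2}$, the bound on the absolute values of the negative eigenvalues of $B$. This is what allows us, in Lemma \ref{lem:dense}, to make all concentrated coordinates adjacent at a negligible cost. The lemma is specific to edges inside a single set. Two sets that fix non-adjacent values in the first coordinate each have measure $1/M$, and there are no edges between them.

\medskip

\noindent{\bf Greater depth}.
Additional layers do not seem to strengthen our construction. The neighborhood of a vertex of $\Gamma$ has measure $1/q$, and all of its points have a common neighbor inside it, namely the vertex itself. So the restriction imposed by the fibers can be met once for all layers. This suggests that Theorem \ref{thm:upper} may hold much more generally.

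\begin{QUES}
Does every $d$-degenerate graph $H$ satisfy $r(H,K_n)=O(n^{d+1})$?
\end{QUES}

\noindent{\bf A single graph}.
The graph in Theorem \ref{thm:lower} depends on $\varepsilon$, and we do not know whether one graph can attain the limiting exponent.

\begin{QUES}
Is there a $2$-degenerate graph $H$ with $r(H,K_n)\ge n^{3-o(1)}$?
\end{QUES}

\end{document}
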